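\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gloc}{\mathfrak{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Harmonic transplantation and Yamabe metrics\\ on conical four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

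\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Freguglia, Malchiodi and Malizia that a closed four-manifold with at least two conical points, all with link $\Sp^3/\Z_2$, carries a Yamabe metric. The whole min-max path is given by the single formula $\eps G_q/(1+\eps^2G_q)$, where $G_q$ is the Green's function of the conformal Laplacian. In a suitable conformal gauge these functions have at most the energy of the Euclidean bubble, so only their $L^4$-norm has to be estimated. No gluing or interpolation of test functions is needed, and no normal form for the metric.

\medskip
\noindent{\it Key Words:} Singular Yamabe problem, conical metrics, harmonic transplantation, min-max methods.

\smallskip
\noindent{\bf MSC 2020:} 53C18, 53C21, 58J60, 35J20.
\end{abstract}

\tableofcontents

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class. In dimension four we normalize the conformal Laplacian as
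\[
L_g=-\Delta_g+V,\qquad V=\tfrac16R_g .
\]
The metric $u^2g$ has scalar curvature $6u^{-3}L_gu$, so one looks for a positive solution of
\begin{equation}\label{eq:Y}\tag{$\mathcal Y$}
L_gu=\bar c\,u^3,\qquad \bar c\in\R .
\end{equation}
Solutions are critical points of the quotient
\[
Q_g(u)=\frac{E(u)}{\|u\|_{L^4}^2},\qquad E(u)=\int_M\big(|\nabla u|^2+Vu^2\big)\,d\mu_g ,
\]
and the corresponding metrics are called \emph{Yamabe metrics}. The infimum $\Y(M,[g])$ of $Q_g$ is a conformal invariant. On the round sphere it equals the Sobolev constant $\Sob=8\pi/\sqrt6$ of $\R^4$. On smooth closed manifolds the infimum is always attained, by the work of Yamabe, Trudinger, Aubin and Schoen, for which we refer to \cite{LP87}. In dimension four the last step \cite{Sch84} rests on the positive mass theorem.

With singularities the picture changes. Concentration at a conical point with link $\Sp^3/\Z_2$ costs only $\Sob/\sqrt2$ \cite{Aku12}. A minimizer exists when $\Y(M,[g])$ lies strictly below the least cost of concentration \cite{AB03,ACM14}, and Freguglia and Malchiodi \cite{FM24} verified this inequality under a first-order condition on the metric at a conical point. On the other hand, Viaclovsky \cite{Via10} found four-dimensional orbifolds on which \eqref{eq:Y} has no positive solution. Freguglia, Malchiodi and Malizia \cite{FMM25} discovered that two $\Z_2$-points restore existence, through a mountain pass. Our aim is a simpler proof of their theorem.

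The setting is that of \cite{FMM25}. The space $M$ is compact and connected, and its distance is induced by a smooth Riemannian metric $g$ on the four-manifold $\Omega=M\setminus\{P_1,\dots,P_l\}$. The points $P_i$ have pairwise disjoint neighborhoods $\U_i$ with
\begin{equation}\label{eq:HP}\tag{$H_P$}
\U_i\setminus\{P_i\}\cong(0,1)\times\Sp^3/\Z_2,\qquad g=ds^2+s^2h_i(s).
\end{equation}
Here $h_i(s)$ is smooth up to $s=0$, and the link $h_i(0)$ is the round metric of curvature one. The space $W^{1,2}(M)$ is the completion of the Lipschitz functions.

\begin{theorem}[\cite{FMM25}]\label{t:main}
Let $(M,g)$ be a closed four-manifold with conical points $P_1,\dots,P_l$ satisfying \eqref{eq:HP}. If $l\ge2$, then $(M,g)$ admits a Yamabe metric. More precisely, \eqref{eq:Y} has a solution $u\in W^{1,2}(M)$ which is continuous and positive on $M$ and smooth on $\Omega$.
\end{theorem}

\begin{remark}
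(a) The proof uses \eqref{eq:HP} only through the weaker condition \eqref{eq:H} below, so the theorem holds for all metrics satisfying that condition. In particular $h_i'(0)$ plays no role. In \cite{FMM25} the derivative $h_i'(0)$ leads to two cases, one settled by \cite{FM24} and the other requiring a normal form for conical metrics.

(b) Apart from standard elliptic theory we quote two results, both also used in \cite{FMM25}: Struwe's compactness theorem, needed here only in a Euclidean ball, and the positive mass theorem of Dai, Sun and Wang. They are stated as Theorems \ref{t:struwe} and \ref{t:pmt}. No result of \cite{FMM25} or \cite{FM24} is used.
\end{remark}

Let us outline the argument. Its overall plan is due to \cite{FMM25}. One joins a bubble at $P_1$ to a bubble at $P_2$ by moving a concentration point $q$ through $\Omega$, keeping the quotient below $\Sob$ with the help of the positive mass theorem. This suffices because compactness cannot fail at levels strictly between $\Sob/\sqrt2$ and $\Sob$. The difficulty lies in the passage from a regular bubble to a singular one. In \cite{FMM25} it is handled with three families of test functions (double bubbles, Schoen's functions, and interpolations between them), whose expansions are matched at an intermediate scale by means of a parametrix in conformal normal coordinates that is uniform as $q\to P_i$.

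We use one family instead. After a conformal change, $R_g$ is nonnegative and vanishes outside a small ball, which the path avoids. Let $G_q$ be the Green's function of $L_g$, normalized by $L_gG_q=4\pi^2\delta_q$, and put
\begin{equation}\label{eq:test}
u_{q,\eps}=F_\eps(G_q),\qquad F_\eps(\tau)=\frac{\eps\tau}{1+\eps^2\tau}.
\end{equation}
In $\R^4$ this is the bubble $\eps/(\eps^2+|x-q|^2)$, whose energy is $4\pi^2/3$ and whose fourth power has integral $\pi^2/6$. On $M$, one integration by parts gives $E(u_{q,\eps})\le4\pi^2/3$ for \emph{all} $q$ and $\eps$. It remains to show that
\begin{equation}\label{eq:goal}
\int_Mu_{q,\eps}^4\,d\mu_g>\frac{\pi^2}{6}
\end{equation}
along the path. When $\eps$ is much smaller than the distance from $q$ to the singular set, this follows from the sign of the constant term of $G_q$. Otherwise it follows from Fatou's lemma and an elementary inequality on the flat cone. Since both regimes concern the same functions, there is nothing to match. Finally, we deform the path by iterating $u\mapsto L_g^{-1}(u^3)$, which preserves positivity and only requires the path to be continuous in $L^4$.

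The individual devices have a history. Composing a radial profile with a Green's function is Hersch's \emph{harmonic transplantation} \cite{Her69}; see \cite{BF96} for its use in concentration problems. Test functions for the Yamabe quotient were built from level sets by Bray and Neves \cite{BN04} and, with harmonic functions, by Mazurowski and Yao \cite{MY23}. The inequality on the flat cone is an explicit instance of Colding's gradient estimate \cite{Col12}. The iteration is the power method for maximizing a convex function on a ball, as in \cite{JNRS10}. The value $1/4$ in Lemma \ref{l:blowup} corresponds to the growth rate of the mass found in \cite{FMM25}.

Section \ref{s:prel} contains the Euclidean facts and the choice of gauge. Section \ref{s:green} treats the Green's function. In Section \ref{s:var} we prove Theorem \ref{t:main}, given the existence of a suitable path, and in Section \ref{s:exp} we obtain that path by proving \eqref{eq:goal}.

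\section{Preliminary facts}\label{s:prel}

We write $B_r$ for the ball of radius $r$ about the origin of $\R^4$, set $\theta=x/|x|$, and fix a unit vector $e\in\R^4$. The function $F_\eps$ is increasing, lies between $0$ and $1/\eps$, and satisfies
\begin{equation}\label{eq:scale}
F_\eps(t^{-2}\tau)=t^{-1}F_{\eps/t}(\tau),\qquad t>0.
\end{equation}

\subsection{The Euclidean space and the flat cone}

By \cite{CGS89}, the positive solutions of $-\Delta v=v^3$ on $\R^4$ are the translates and rescalings of $\sqrt8\,(1+|x|^2)^{-1}$. They all have $\int v^4=\Sob^2$. Struwe's global compactness theorem therefore has the following standard consequence.

\begin{theorem}[\cite{Str84}]\label{t:struwe}
Let $v_k\ge0$ be supported in a fixed compact subset of $B_\rho$. Suppose that $v_k\rightharpoonup0$ in $W^{1,2}_0(B_\rho)$ and $\Delta v_k+v_k^3\to0$ in the dual space. Then along a subsequence $\int v_k^4\,dx\to m\,\Sob^2$ for some integer $m\ge0$.
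\end{theorem}

On the cone $\R^4/\Z_2$, the Green's function with pole at $\pm e$ and the integral in \eqref{eq:goal} are
\[
G_*(x)=|x-e|^{-2}+|x+e|^{-2},\qquad I(\lambda)=\frac12\int_{\R^4}F_\lambda(G_*)^4\,dx .
\]

\begin{lemma}\label{l:cone}
We have $I(\lambda)>\pi^2/6$ for every $\lambda>0$, and $\liminf_{\lambda\to\infty}I(\lambda)\ge\pi^2/3$.
\end{lemma}

\begin{proof}
Since $a^{3/2}+b^{3/2}<(a+b)^{3/2}$ for $a,b>0$,
\[
|\nabla G_*|\le2|x-e|^{-3}+2|x+e|^{-3}<2G_*^{3/2}.
\]
By the divergence theorem, $\int_{\{G_*=\tau\}}|\nabla G_*|=8\pi^2$ for every regular value $\tau>0$. The coarea formula then gives
\[
I(\lambda)>\frac12\int_{\R^4}F_\lambda(G_*)^4\frac{|\nabla G_*|^2}{4G_*^3}\,dx
=\pi^2\int_0^\infty\frac{F_\lambda(\tau)^4}{\tau^3}\,d\tau
=\pi^2\int_0^\infty\frac{s\,ds}{(1+s)^4}=\frac{\pi^2}6 .
\]
For the second claim substitute $x=\lambda y$, which moves the poles to $\pm e/\lambda$. By \eqref{eq:scale} and Fatou's lemma, the lower limit is at least $\frac12\int_{\R^4}F_1(2|y|^{-2})^4\,dy=\pi^2/3$.
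\end{proof}

\subsection{Conical metrics and the choice of gauge}

Polar coordinates turn \eqref{eq:HP} into maps $\pi_i\colon B_\rho\to\U_i$ that identify $\U_i$ with $B_\rho/\{\pm1\}$. The lifted metric $\tilde g=\pi_i^*g$ satisfies, with $\alpha=1$,
\begin{equation}\label{eq:H}\tag{$H$}
|\partial^k(\tilde g_{ab}-\delta_{ab})(x)|\le C_k|x|^{\alpha-k}\qquad\text{for all }k\ge0,\ 0<|x|<\rho .
\end{equation}
From now on we assume only that \eqref{eq:H} holds for some $\alpha\in(0,1]$, and we shrink $\rho$ and $\U_i$ when convenient.

In these charts, elements of $W^{1,2}(M)$ are even $W^{1,2}$ functions. Hence the Sobolev and Rellich theorems hold on $M$. Moreover $C_c^\infty(\Omega)$ is dense, because points have zero capacity, so a $W^{1,2}$ solution on $\Omega$ of any of our equations is a weak solution across the $P_i$.

By \eqref{eq:H}, $V=O(|x|^{\alpha-2})$ belongs to $L^p$ for some $p>2$. For potentials in this class, nonnegative weak solutions are H\"older continuous and satisfy the Harnack inequality \cite{Sta65}. A weak solution $u\ge0$, $u\not\equiv0$, of \eqref{eq:Y} lies in every $L^p$ with $p<\infty$ \cite{Tru68,BK79}, so the same theory applies with the potential $V-\bar cu^2$. Thus $u$ is continuous and positive on $M$, and smooth on $\Omega$. It is therefore enough to find a nonzero, nonnegative weak solution.

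\begin{lemma}\label{l:reg}
Let $w>0$ be a $W^{1,2}$ solution of $L_gw=0$ in a punctured neighborhood of $P_i$. Then $w$ extends continuously with $w(P_i)>0$. After a dilation of the chart, $w^2g$ satisfies \eqref{eq:H} at $P_i$, possibly with a smaller exponent.
\end{lemma}

\begin{proof}
In the chart, the H\"older and Harnack estimates give $w(0)>0$ and $|w-w(0)|\le C|x|^\beta$ for some $\beta\in(0,\alpha]$. We have
\[
L_{\tilde g}\big(w-w(0)\big)=-w(0)V,\qquad |\partial^kV|\le C_k|x|^{\alpha-2-k}.
\]
Schauder estimates on dyadic annuli yield $|\partial^k(w-w(0))|\le C_k|x|^{\beta-k}$ for all $k$. Now take $w(0)x$ as the new coordinate.
\end{proof}

\begin{lemma}\label{l:gauge}
If $\Y(M,[g])\le0$, then $Q_g$ has a nonnegative minimizer. If $\Y(M,[g])>0$ and $D\subset\Omega$ is a small closed coordinate ball, then some conformal metric satisfying \eqref{eq:H} has nonnegative scalar curvature supported in $D$.
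\end{lemma}

\begin{proof}
Since $V\in L^p$ with $p>2$, the functional $\int Vu^2$ is bounded by $C\|u\|_{L^4}^2$ and is weakly continuous on $W^{1,2}(M)$. Suppose $\Y(M,[g])\le0$, and take a minimizing sequence $u_k\ge0$ with $\|u_k\|_{L^4}=1$. It is bounded, so we may assume $u_k\rightharpoonup u$. If $u=0$, then $\int|\nabla u_k|^2\to0$ and $u_k\to0$ strongly, which is impossible. Hence $0<\|u\|_{L^4}\le1$ and $E(u)\le\Y(M,[g])\le0$, so $u$ is a minimizer.

If $\Y(M,[g])>0$, then $E^{1/2}$ is an equivalent Hilbert norm on $W^{1,2}(M)$. Solve $L_gw=\eta$, where $\eta\ge0$ is smooth, nonzero and supported in $D$. Testing with the negative part of $w$ shows $w\ge0$, and $w>0$ on $\Omega$ by the strong maximum principle. By Lemma \ref{l:reg} the metric $w^2g$ satisfies \eqref{eq:H}. Its scalar curvature is $6w^{-3}\eta$.
\end{proof}

The factor $w$ is bounded above and below and has $|\nabla w|\in L^4$. So $u\mapsto wu$ is an isomorphism of $W^{1,2}(M)$, and $Q_{w^2g}(u)=Q_g(wu)$. We may thus work under the following hypothesis for the rest of the paper.

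\begin{assumption}
The metric $g$ satisfies \eqref{eq:H} and $\Y(M,[g])>0$. The potential $V$ is nonnegative and supported in a closed coordinate ball $D\subset\Omega$, disjoint from the $\U_i$, with $\Omega\setminus D$ connected.
\end{assumption}

We write $\|u\|^2=E(u)$ and denote the associated scalar product by $\langle\cdot,\cdot\rangle$.

\section{The Green's function of the conformal Laplacian}\label{s:green}

\subsection{Existence and the energy bound}

\begin{proposition}\label{p:green}
For each $q\in\Omega$ there is a positive solution of $L_gG_q=4\pi^2\delta_q$ in $\Omega$, bounded outside every neighborhood of $q$, such that $G_q(x)=G_x(q)$. For all $\eps>0$, the function $u_{q,\eps}=F_\eps(G_q)$ belongs to $W^{1,2}(M)$ and
\begin{equation}\label{eq:energy}
E(u_{q,\eps})\le\frac{4\pi^2}3 .
\end{equation}
The map $q\mapsto u_{q,\eps}$ is continuous from $\Omega$ to $L^4(M)$. Finally, with $C$ independent of $q$,
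\begin{equation}\label{eq:weak}
\mu_g(\{G_q>\tau\})\le C\tau^{-2}\qquad\text{for all }\tau>0 .
\end{equation}
\end{proposition}

\begin{proof}
Exhaust $\Omega$ by smooth connected domains $\Omega_j\Subset\Omega$. Let $G=G_q^j$ be the Dirichlet Green's function of $L_g$ on $\Omega_j$, extended by zero. Set
\[
\Psi(\tau)=\int_0^\tau F_\eps'(s)^2\,ds .
\]
Then $\Psi(\infty)=1/3$, and $F_\eps(\tau)^2\le\tau\Psi(\tau)$ by the Cauchy--Schwarz inequality. Near $q$ we have $G\sim d(q,\cdot)^{-2}$ and $|\nabla G|=O(d(q,\cdot)^{-3})$, so $F_\eps(G)$ is Lipschitz. Multiply $L_gG=0$ by $\Psi(G)$ and integrate by parts outside a small ball about $q$. As the ball shrinks, the boundary term tends to $4\pi^2\Psi(\infty)$. Since $V\ge0$, we get
\[
E(F_\eps(G))\le\int_{\Omega_j}\Big(F_\eps'(G)^2|\nabla G|^2+VG\Psi(G)\Big)\,d\mu_g=\frac{4\pi^2}3 .
\]
In particular $\|F_\eps(G)\|_{L^4}$ is bounded independently of $q$, $j$ and $\eps$. As $F_\eps(G)>1/(2\eps)$ where $G>\eps^{-2}$, this proves \eqref{eq:weak} for $G_q^j$.

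By the maximum principle $G_q^j$ increases with $j$. It therefore converges in $L^1$, and smoothly on compact subsets of $\Omega\setminus\{q\}$, to a positive symmetric Green's function $G_q$ satisfying \eqref{eq:weak}. Weak lower semicontinuity gives $u_{q,\eps}\in W^{1,2}(M)$ and \eqref{eq:energy}. Outside a small ball about $q$, each $G_q^j$ is bounded by the maximum of $G_q$ on the boundary of that ball, and hence so is $G_q$. By symmetry, $q\mapsto G_q(x)$ is continuous for $q\ne x$. Dominated convergence then gives the continuity of $q\mapsto u_{q,\eps}$ in $L^4$.
\end{proof}

\subsection{The constant term at the pole}

By a \emph{Green pair} $(\gloc,G)$ on $B_{2r}$ we mean a smooth scalar-flat metric $\gloc$, written in geodesic normal coordinates at $0$, together with a positive solution of $-\Delta_\gloc G=4\pi^2\delta_0$. We say that Green pairs converge if the metrics converge in $C^\infty_{\rm loc}$ and the functions in $L^1_{\rm loc}$. Below, $\Ric$ is the Ricci tensor of $\gloc$ at $0$. It is trace-free, so $\Ric(\theta,\theta)$ has mean zero on $\Sp^3$. Recall that
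\begin{equation}\label{eq:vol}
J:=\sqrt{\det\gloc}=1-\tfrac16\Ric(x,x)+O(|x|^3).
\end{equation}

\begin{lemma}\label{l:pole}
For a Green pair we have
\begin{equation}\label{eq:pole}
G(x)=|x|^{-2}+\tfrac1{12}\Ric(\theta,\theta)+H(x),\qquad H\in C^{2/3}(\overline B_r).
\end{equation}
The \emph{constant term} $A:=H(0)$ satisfies $|\partial^k(H-A)|\le C_k|x|^{2/3-k}$ on $B_r\setminus\{0\}$ for all $k\ge0$. Along a convergent sequence of Green pairs, the functions $H$ converge uniformly on $B_r$ to that of the limit.
\end{lemma}

\begin{proof}
By \eqref{eq:vol}, and since $\Ric(\theta,\theta)$ is a spherical harmonic of degree two, for $x\ne0$ we have
\begin{align*}
\Delta_\gloc|x|^{-2}&=-2|x|^{-3}\partial_{|x|}\log J=\tfrac23|x|^{-2}\Ric(\theta,\theta)+O(|x|^{-1}),\\
\Delta_\gloc\Ric(\theta,\theta)&=-8|x|^{-2}\Ric(\theta,\theta)+O(1).
\end{align*}
The leading terms cancel in \eqref{eq:pole}, as do the Dirac masses. So $\Delta_\gloc H=f$ in the sense of distributions, where $|\partial^kf|\le C_k|x|^{-1-k}$. In particular $f\in L^3_{\rm loc}$, and interior estimates bound $H$ in $W^{2,3}(B_r)\subset C^{2/3}(\overline B_r)$. The bound is uniform along a convergent sequence, so the last claim follows from the Arzel\`a--Ascoli theorem. The derivative bounds follow from Schauder estimates on dyadic annuli.
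\end{proof}

For $q\in\Omega\setminus D$, the pair $(g,G_q)$ is a Green pair in normal coordinates at $q$. We denote its constant term by $A_q$. As in the smooth case \cite{Sch84,LP87}, its sign comes from a positive mass theorem. We need the following special case of \cite[Theorem 1.1]{DSW24}.

\begin{theorem}[Dai--Sun--Wang]\label{t:pmt}
Let $(X,\hat g)$ be a connected scalar-flat four-manifold with finitely many conical points, at which \eqref{eq:H} holds. Suppose that the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^4$, and that there $\partial^k(\hat g_{ab}-\delta_{ab})=O(|z|^{-\tau-k})$ for $k\le3$ and some $\tau>1$. Then
\[
m(\hat g)=\lim_{R\to\infty}\int_{\{|z|=R\}}(\partial_a\hat g_{ab}-\partial_b\hat g_{aa})\frac{z_b}{|z|}\,d\sigma
\]
is nonnegative, and it vanishes only if $(X,\hat g)$ is isometric to $\R^4$.
\end{theorem}

\begin{lemma}\label{l:mass}
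We have $A_q>0$ for every $q\in\Omega\setminus D$.
\end{lemma}

\begin{proof}
The metric $\hat g=G_q^2g$ on $M\setminus\{q\}$ is scalar-flat. Near $P_i$ the function $G_q=F_1^{-1}(u_{q,1})$ is bounded, hence of class $W^{1,2}$. By Lemma \ref{l:reg}, $\hat g$ satisfies \eqref{eq:H} there.

In normal coordinates at $q$ write $g_{ab}=\delta_{ab}+|x|^2\kappa_{ab}(\theta)+O(|x|^3)$. Then $\kappa(\theta)\theta=0$ by the Gauss lemma, and $\tr\kappa=-\frac13\Ric(\theta,\theta)$ by \eqref{eq:vol}. In the inverted coordinates $z=x/|x|^2$, Lemma \ref{l:pole} gives
\[
\hat g_{ab}=\delta_{ab}+|z|^{-2}\big(2\psi(\theta)\delta_{ab}+\kappa_{ab}(\theta)\big)+O(|z|^{-8/3}),\qquad \psi=A_q+\tfrac1{12}\Ric(\theta,\theta),
\]
and this expansion may be differentiated any number of times. Thus Theorem \ref{t:pmt} applies with $\tau=2$. The integrand in the mass is
\[
|z|^{-3}(12\psi+\tr\kappa)+O(|z|^{-11/3})=|z|^{-3}\big(12A_q+\tfrac23\Ric(\theta,\theta)\big)+O(|z|^{-11/3}),
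\]
so $m(\hat g)=24\pi^2A_q$. A space with a conical point of link $\Sp^3/\Z_2$ is not isometric to $\R^4$. Hence $A_q>0$.
\end{proof}

\subsection{Poles approaching a conical point}

Fix $i$. For small $t>0$, define on $B_{\rho/t}\setminus\{0\}$
\[
g^t_{ab}(x)=\tilde g_{ab}(tx),\qquad G^t(x)=t^2\,G_{\pi_i(te)}\big(\pi_i(tx)\big).
\]
The metrics $g^t$ are scalar-flat. By \eqref{eq:H} they converge to the Euclidean metric in $C^\infty_{\rm loc}(\R^4\setminus\{0\})$ as $t\to0$. Moreover $-\Delta_{g^t}G^t=4\pi^2(\delta_e+\delta_{-e})$, and by \eqref{eq:scale}
\begin{equation}\label{eq:rescaled}
\int_{\U_i}u_{\pi_i(te),\eps}^4\,d\mu_g=\frac12\int_{B_{\rho/t}}F_{\eps/t}(G^t)^4\,d\mu_{g^t}.
\end{equation}
We only need a lower bound for the limits of $G^t$.

\begin{lemma}\label{l:blowup}
Every sequence $t_k\to0$ has a subsequence along which $G^{t_k}$ converges, in $L^1_{\rm loc}$ and almost everywhere, to a solution of $-\Delta G^0=4\pi^2(\delta_e+\delta_{-e})$ on $\R^4\setminus\{0\}$ with $G^0\ge G_*$. In particular, the constant term of $G^0$ at $e$ is at least $1/4$.
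\end{lemma}

\begin{proof}
The bound \eqref{eq:weak} is scale invariant, so $|\{G^t>\tau\}|\le C\tau^{-2}$. The functions $G^t$ are therefore locally bounded in $L^1$ and uniformly integrable. They are $g^t$-harmonic away from $0$ and $\pm e$, so a subsequence converges locally uniformly away from these points, and hence in $L^1_{\rm loc}$. The limit $G^0\ge0$ solves the stated equation.

The difference $G^0-G_*$ is harmonic on $\R^4\setminus\{0\}$. It is at least $-G_*$, which is bounded near $0$ and tends to zero at infinity. For each $\sigma>0$, the harmonic function $G^0-G_*+\sigma(1+|x|^{-2})$ is thus positive near $0$ and near infinity, and so everywhere. Letting $\sigma\to0$ gives $G^0\ge G_*$. The last claim follows because $|x+e|^{-2}=1/4$ at $x=e$.
\end{proof}

\section{The variational argument}\label{s:var}

Instead of minimizing $Q_g$ we maximize the $L^4$-norm on the unit ball. Put
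\[
\B=\{u\in W^{1,2}(M):u\ge0,\ 0<\|u\|\le1\},\qquad N(u)=\int_Mu^4\,d\mu_g,\qquad \Theta=\Sob^{-2}=\frac3{32\pi^2},
\]
and give $\B$ the topology of $L^4(M)$. On the unit sphere $N=Q_g^{-2}$, so a regular bubble corresponds to the level $\Theta$ and a singular one to $2\Theta$.

\subsection{The competitor}

The following proposition is proved in Section \ref{s:exp}.

\begin{proposition}\label{p:path}
For every $\delta>0$ there is a continuous path $\gamma\colon[0,1]\to\B$ such that $N(\gamma(s))>\Theta$ for all $s$, and
\[
\int_{\U_1}\gamma(0)^4\,d\mu_g>2\Theta-\delta,\qquad\int_{\U_2}\gamma(1)^4\,d\mu_g>2\Theta-\delta .
\]
\end{proposition}

\subsection{Deformation and compactness}

For $u\in\B$ define
\[
\nu(u)=\|L_g^{-1}(u^3)\|,\qquad Tu=\frac{L_g^{-1}(u^3)}{\nu(u)}.
\]
The operator $L_g^{-1}\colon L^{4/3}(M)\to W^{1,2}(M)$ is bounded and preserves nonnegativity, so $T\colon\B\to\B$ is continuous. By definition $\int u^3v\,d\mu_g=\nu(u)\langle Tu,v\rangle$ for all $v\in W^{1,2}(M)$. In particular $N(u)=\nu(u)\langle Tu,u\rangle\le\nu(u)$. By convexity of $N$, and since $\|u\|\le1=\|Tu\|$,
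\begin{equation}\label{eq:mono}
N(Tu)-N(u)\ge4\nu(u)\langle Tu,Tu-u\rangle\ge2N(u)\,\|Tu-u\|^2 .
\end{equation}

\begin{lemma}\label{l:compact}
Suppose that \eqref{eq:Y} has no positive solution. Let $u_k\in\B$ satisfy
\[
N(u_k)\to c>\Theta,\qquad N(Tu_k)-N(u_k)\to0 .
\]
Then $c=2\Theta$, and along a subsequence $\int_{\U_i}u_k^4\,d\mu_g\to2\Theta$ for some $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\|Tu_k-u_k\|\to0$. Hence $\nu(u_k)\to c$ and
\begin{equation}\label{eq:PS}
L_gu_k-c^{-1}u_k^3\to0\qquad\text{in the dual of }W^{1,2}(M).
\end{equation}
Any weak limit of $u_k$ is a nonnegative weak solution of \eqref{eq:Y}, so it vanishes. Thus $u_k\rightharpoonup0$, and $u_k\to0$ in $L^2$.

We first exclude concentration at regular points. Since $c^{-1/2}<\Sob$, we can fix $\Sob'\in(c^{-1/2},\Sob)$. Each point of $\Omega$ has a neighborhood such that $\Sob'\|\varphi\|_{L^4}^2\le\int|\nabla\varphi|^2$ for all $\varphi$ supported in it. Let $\chi$ be a cutoff supported in such a neighborhood. Testing \eqref{eq:PS} with $\chi^2u_k$ and using H\"older's inequality, we get
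\[
\Sob'\|\chi u_k\|_{L^4}^2\le\int_M|\nabla(\chi u_k)|^2\,d\mu_g=c^{-1}\int_M\chi^2u_k^4\,d\mu_g+o(1)\le c^{-1/2}\|\chi u_k\|_{L^4}^2+o(1).
\]
It follows that $u_k\to0$ in $W^{1,2}_{\rm loc}(\Omega)$.

Next fix $i$ and a radial cutoff $\chi\in C_c^\infty(B_\rho)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set $v_k=c^{-1/2}\chi\cdot(u_k\circ\pi_i)$. The lift of \eqref{eq:PS} holds against all test functions on $B_\rho$, since by symmetry their odd parts do not contribute. Now $V=0$ on $\U_i$, the coefficients $\tilde g_{ab}$ tend to $\delta_{ab}$ at the origin, and $u_k\circ\pi_i\to0$ in $W^{1,2}_{\rm loc}$ away from the origin. Therefore $\Delta v_k+v_k^3\to0$ in the dual of $W^{1,2}_0(B_\rho)$, for the Euclidean Laplacian. By Theorem \ref{t:struwe}, along a subsequence,
\[
2c^{-2}\int_{\U_i}u_k^4\,d\mu_g=\int_{B_\rho}v_k^4\,dx+o(1)\to m_i\,\Sob^2
\]
with integers $m_i\ge0$. Summing over $i$ gives $2\Theta=c\sum_im_i$. Since $c>\Theta$, exactly one $m_i$ equals $1$ and the others vanish.
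\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:gauge} we may work under the standing Assumption. Suppose that \eqref{eq:Y} has no positive solution.

First, $N\le2\Theta$ on $\B$. Otherwise, by \eqref{eq:mono}, a maximizing sequence for $N$ would contradict Lemma \ref{l:compact}. Consequently the open sets
\[
\B_i=\Big\{u\in\B:\int_{\U_i}u^4\,d\mu_g>\Theta\Big\},\qquad i=1,\dots,l,
\]
are pairwise disjoint.

Second, there is $\delta\in(0,\Theta)$ such that, whenever $N(u)>2\Theta-\delta$, the functions $u$ and $Tu$ lie in one and the same $\B_i$. Indeed, if $N(u_k)\to2\Theta$, then $N(Tu_k)-N(u_k)\to0$ and $\|Tu_k-u_k\|\to0$ by \eqref{eq:mono}. By Lemma \ref{l:compact}, a subsequence then has $u_k,Tu_k\in\B_i$ for some $i$. So the set $X=\{u\in\B:N(u)>2\Theta-\delta\}$ is the disjoint union of the open sets $X_i=X\cap\B_i$, and $T(X_i)\subset X_i$.

Let $\gamma$ be the path of Proposition \ref{p:path} for this $\delta$. Then $\gamma(0)\in X_1$, $\gamma(1)\in X_2$, and $c_0:=\min_sN(\gamma(s))>\Theta$. By Lemma \ref{l:compact} there is $\eta>0$ such that
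\[
N(Tu)\ge N(u)+\eta\qquad\text{whenever }u\in\B\text{ and }c_0\le N(u)\le2\Theta-\delta .
\]
As $T$ never decreases $N$, for $n>\Theta/\eta$ the continuous path $T^n\circ\gamma$ lies entirely in $X$. It starts in $X_1$ and ends in $X_2$, which contradicts the connectedness of $[0,1]$.
\end{proof}

\section{Estimates on the test functions}\label{s:exp}

\subsection{Expansion at a regular point}

\begin{lemma}\label{l:exp}
Let $(\gloc_k,G_k)$ be Green pairs converging to a Green pair with constant term $A$, and let $\eps_k\to0$. Then for every sufficiently small fixed $r>0$,
\[
\int_{B_r}F_{\eps_k}(G_k)^4\,d\mu_{\gloc_k}=\frac{\pi^2}6+\pi^2A\,\eps_k^2+o(\eps_k^2).
\]
\end{lemma}

\begin{proof}
Write $G_k=|x|^{-2}+b_k$ and $d\mu_{\gloc_k}=J_k\,dx$. By Lemma \ref{l:pole} the $b_k$ are uniformly bounded near $0$. Choose $r$ so that $r^2|b_k|\le1/2$ on $B_r$. Put $\phi(s)=s^4/(1+s)^4$, so that $\int_{\R^4}\phi(|y|^{-2})\,dy=\pi^2/6$. Abbreviate $\eps=\eps_k$ and substitute $x=\eps y$. We find
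\begin{align*}
\frac1{\eps^2}\Big(\int_{B_r}F_\eps(G_k)^4\,d\mu_{\gloc_k}-\frac{\pi^2}6\Big)
&=\int_{B_{r/\eps}}\frac{\phi\big(|y|^{-2}+\eps^2b_k(\eps y)\big)-\phi(|y|^{-2})}{\eps^2}\,J_k(\eps y)\,dy\\
&\quad+\int_{B_{r/\eps}}\phi(|y|^{-2})\,\frac{J_k(\eps y)-1}{\eps^2}\,dy+O(\eps^2),
\end{align*}
where the last term accounts for the region $|y|>r/\eps$.

In the first integral, $\eps^2|b_k(\eps y)|\le\frac12|y|^{-2}$ and $0\le\phi'(s)\le4\min(1,s^3)$. In the second, $|J_k(\eps y)-1|\le C\eps^2|y|^2$. So both integrands are bounded by $C(1+|y|)^{-6}$, which is integrable on $\R^4$. By Lemma \ref{l:pole}, \eqref{eq:vol} and dominated convergence, the right-hand side tends to
\[
\int_{\R^4}\Big[\phi'(|y|^{-2})\big(A+\tfrac1{12}\Ric(\theta,\theta)\big)-\tfrac16\phi(|y|^{-2})\Ric(y,y)\Big]\,dy ,
\]
where now $\theta=y/|y|$. The Ricci terms have mean zero on spheres. What remains is
\[
A\int_{\R^4}\frac{4|y|^4}{(1+|y|^2)^5}\,dy=\pi^2A .\qedhere
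\]
\end{proof}

\subsection{Proof of Proposition \ref{p:path}}

Choose a continuous curve $q\colon(0,1)\to\Omega\setminus D$ with $q(t)=\pi_1(te)$ and $q(1-t)=\pi_2(te)$ for small $t>0$. Fix $\Lambda>0$, to be chosen later. For small $\eps$ consider the path
\begin{equation}\label{eq:path}
t\mapsto\Big(\frac3{4\pi^2}\Big)^{1/2}u_{q(t),\eps},\qquad t\in\Big[\frac\eps\Lambda,\,1-\frac\eps\Lambda\Big].
\end{equation}
By Proposition \ref{p:green} it is a continuous path in $\B$. The normalizing factor turns the values $\pi^2/6$ and $\pi^2/3$ of $\int u_{q,\eps}^4$ into the values $\Theta$ and $2\Theta$ of $N$.

\medskip
\noindent\emph{The endpoints.} If $t_k\to0$ and $\eps_k/t_k\to\lambda\in(0,\infty)$, then \eqref{eq:rescaled}, Lemma \ref{l:blowup}, Fatou's lemma and the monotonicity of $F_\lambda$ give
\begin{equation}\label{eq:fatou}
\liminf_{k\to\infty}\int_{\U_1}u_{q(t_k),\eps_k}^4\,d\mu_g\ge I(\lambda).
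\end{equation}
The same holds at $P_2$. By Lemma \ref{l:cone} we can choose $\Lambda$ so large that $(3/4\pi^2)^2I(\Lambda)>2\Theta-\delta$. Then \eqref{eq:fatou} with $\lambda=\Lambda$ shows that the endpoints of \eqref{eq:path} have the required properties for all small $\eps$.

\medskip
\noindent\emph{The lower bound along the path.} We claim that \eqref{eq:goal} holds at every point of the path when $\eps$ is small. If not, there are $\eps_k\to0$ and $t_k\in[\eps_k/\Lambda,1-\eps_k/\Lambda]$ with
\begin{equation}\label{eq:contra}
\int_Mu_{q(t_k),\eps_k}^4\,d\mu_g\le\frac{\pi^2}6 .
\end{equation}
Passing to a subsequence, and exchanging $P_1$ and $P_2$ if necessary, we are in one of three cases.

\smallskip
\noindent\textbf{Case 1:} $t_k\to\bar t\in(0,1)$. Then $G_{q(t_k)}\to G_{q(\bar t)}$ almost everywhere, and hence in $L^1$ by \eqref{eq:weak}. In normal coordinates at $q(t_k)$, taken with respect to converging orthonormal frames, the pairs $(g,G_{q(t_k)})$ are convergent Green pairs. Their limit has constant term $A_{q(\bar t)}>0$ by Lemma \ref{l:mass}. So Lemma \ref{l:exp} contradicts \eqref{eq:contra}.

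\smallskip
\noindent\textbf{Case 2:} $t_k\to0$ and $\eps_k/t_k\to0$. By Lemma \ref{l:blowup}, along a subsequence the pairs $(g^{t_k},G^{t_k})$, written in normal coordinates at $e$, are convergent Green pairs. Their limit has constant term at least $1/4$. Small balls about $e$ and $-e$ contribute equally to the right-hand side of \eqref{eq:rescaled}. Lemma \ref{l:exp}, applied with $\eps_k/t_k$ in place of $\eps_k$, therefore gives
\[
\int_Mu_{q(t_k),\eps_k}^4\,d\mu_g\ge\frac{\pi^2}6+\Big(\frac{\pi^2}4+o(1)\Big)\frac{\eps_k^2}{t_k^2},
\]
which contradicts \eqref{eq:contra}.

\smallskip
\noindent\textbf{Case 3:} $t_k\to0$ and $\eps_k/t_k\to\lambda\in(0,\Lambda]$. Since $I(\lambda)>\pi^2/6$ by Lemma \ref{l:cone}, the bound \eqref{eq:fatou} contradicts \eqref{eq:contra}.

\smallskip
This proves the claim. For $\eps$ small, the path \eqref{eq:path}, reparametrized on $[0,1]$, has all the properties stated in Proposition \ref{p:path}. \qed

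\end{document}
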